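\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{times}
\let\emptyset\varnothing
\newcommand{\nat}{\mathbb N}
\newcommand{\Obs}{\mathcal O}
\newcommand{\target}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\Buchi}{\mathsf{Buchi}}
\newcommand{\coBuchi}{\mathsf{coBuchi}}
\newcommand{\Ack}{\mathsf{Ack}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\audit}{\mathsf{audit}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\cut}{{\upharpoonright}}

\title{The Decidability Frontier of Games\\ with a Weak Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study three-player partial-observation games in which players~1 and~3 cooperate against player~2, and the strategies are chosen in the order 1, 2, 3. Chatterjee and Doyen proved 2-EXPTIME-completeness when player~1 is less informed than player~2. We settle the problem without this hypothesis. It is undecidable, even if player~2 is blind: it is $\Sigma^0_1$-complete for reachability, $\Pi^0_1$-complete for safety, $\Sigma^1_2$-complete for coB\"uchi, and $\Sigma^1_3$-complete for B\"uchi and parity objectives. If player~1 sees the actions of player~2, then for arbitrary observations of both players the problem is Ackermann-complete for reachability and safety. For B\"uchi, coB\"uchi and parity objectives it is then $\Sigma^0_1$-complete, and finite memory suffices. As a consequence, positive and almost-sure reachability with pure strategies are undecidable in two-sided partial-observation stochastic games, which answers an open question.
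\end{abstract}

\section{Introduction}

\noindent{\bf Games with a weak adversary.}
In games on graphs with partial observation, the adversary is usually assumed to see everything. Chatterjee and Doyen~\cite{CD14b} dropped this assumption and introduced the \emph{three-player decision problem}: given a finite game and an objective, decide whether
\[
\exists\sigma_1\cdot\forall\sigma_2\cdot\exists\sigma_3:\ \text{the resulting play satisfies the objective},
\]
where $\sigma_1$ and $\sigma_2$ are pure strategies based on partial observations. For reachability, player~3 can be replaced by chance. The question is then whether player~1 has a pure strategy that wins a stochastic game with positive probability.

\smallskip\noindent{\bf Known results.}
The main theorem of~\cite{CD14b} is that the problem is 2-EXPTIME-complete for parity objectives if player~1 is less informed than player~2. Carayol, L\"oding and Serre~\cite{CLS18} solved positive reachability and almost-sure B\"uchi games with pure strategies under the same hypothesis. Berthon et al.~\cite{BMMRV21} extended decidability to any number of strategy quantifiers, provided that inner quantifiers have finer observations than outer ones.

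Little is known outside this hierarchical setting. If player~1 is perfectly informed, reachability and safety are decidable and non-elementary memory can be necessary~\cite{CD14a,CD14b}. For arbitrary observations, finite memory suffices for reachability~\cite{CD14a}, but decidability was left open~\cite{CD14a,CLS18}. In contrast, the qualitative reachability problems for randomized strategies are decidable for all observations~\cite{BGG17}.

\smallskip\noindent{\bf Results.}
Our results are summarized in Table~\ref{tab:results}.
\begin{enumerate}
\item \emph{Arbitrary observations.} The problem is undecidable for each of the standard objectives, and we determine its exact degree. The lower bounds hold even if player~1 observes the states and player~2 is blind.
\item \emph{Visible actions.} Suppose that player~1 sees the past actions of player~2, with no assumption on the observations. Then reachability and safety are Ackermann-complete. B\"uchi and coB\"uchi objectives remain undecidable, but finite memory suffices for every $\omega$-regular objective, so the degree drops to $\Sigma^0_1$. The lower bounds hold even if player~1 is perfectly informed and player~2 is blind.
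\item \emph{Four players.} If player~1 is less informed, an additional universal player does not change the complexity~\cite{CD14b}. With visible actions, it makes reachability and safety undecidable.
\end{enumerate}
Thus undecidability of three-player reachability and safety needs two ingredients: observations of player~1 that are hidden from player~2, and actions of player~2 that are hidden from player~1. Removing either one gives a decidable problem. The results also affect two statements of~\cite{CD14a,CD14b} about a perfectly informed player~1, see Remarks~\ref{rem:perfect} and~\ref{rem:tower}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Reachability & Safety & coB\"uchi & B\"uchi, parity\\
\hline
Player~1 less informed~\cite{CD14b} & 2EXP-c & 2EXP & 2EXP-c & 2EXP-c\\
\hline
Visible actions & $\Ack$-c & $\Ack$-c & $\Sigma^0_1$-c & $\Sigma^0_1$-c\\
\hline
General case & $\Sigma^0_1$-c & $\Pi^0_1$-c & $\Sigma^1_2$-c & $\Sigma^1_3$-c\\
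\hline
\end{tabular}
\medskip
\caption{The three-player decision problem (``-c'' means complete). The last two rows are proved in this paper.}\label{tab:results}
\end{table}

\smallskip\noindent{\bf Applications.}
In stochastic games with partial observation on both sides, we show that positive and almost-sure reachability with pure strategies are undecidable. Both problems become decidable, for arbitrary observations, if player~1 sees the actions of player~2.

\smallskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:def} contains the definitions and the results that we import. Section~\ref{sec:general} treats the general case and Section~\ref{sec:visible} the case of visible actions. Section~\ref{sec:four} is about four players, and Section~\ref{sec:app} about stochastic games.

\section{Definitions}\label{sec:def}

\subsection{Three-player games}

\paragraph{Games.}
We use the model of~\cite{CD14b}. A game $G=\langle Q,q_0,\delta\rangle$ over finite action sets $A_1,A_2,A_3$ has a finite state set $Q$, an initial state $q_0$, and a transition function $\delta:Q\times A_1\times A_2\times A_3\to Q$. Let $\Delta(q,a,b)=\{\delta(q,a,b,c)\mid c\in A_3\}$, and let $\Delta(s,a,b)=\bigcup_{q\in s}\Delta(q,a,b)$ for $s\subseteq Q$. Every function $\Delta$ with nonempty values arises in this way, so we describe games by saying which successors player~3 may choose.

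\paragraph{Observations.}
The observations of players~1 and~2 are partitions $\Obs_1$ and $\Obs_2$ of $Q$. Player~$i$ is \emph{blind} if $\Obs_i=\{Q\}$, and \emph{observes the states} if $\Obs_i$ consists of singletons. Player~1 is \emph{less informed} than player~2 if $\Obs_2$ refines $\Obs_1$.

\paragraph{Strategies and outcomes.}
A strategy of player~$i\in\{1,2\}$ is a function $\sigma_i:\Obs_i^*\to A_i$ (we omit the observation of $q_0$, which carries no information). A strategy of a blind player is thus an infinite word. An \emph{outcome} of $\sigma_1,\sigma_2$ is a play $q_0q_1\dots$ such that for all $n\ge1$,
\[
q_n\in\Delta(q_{n-1},a_n,b_n),\qquad a_n=\sigma_1(u_1\dots u_{n-1}),\qquad b_n=\sigma_2(o_1\dots o_{n-1}),
\]
where $u_j\in\Obs_1$ and $o_j\in\Obs_2$ are the observations that contain $q_j$. The outcomes are exactly the plays that some strategy of player~3 produces against $\sigma_1,\sigma_2$, whatever he observes. A strategy has \emph{finite memory} if it is computed by a finite transducer.

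\paragraph{Objectives.}
For $\target\subseteq Q$, the objectives $\Reach(\target)$, $\Safe(\target)$, $\Buchi(\target)$ and $\coBuchi(\target)$ require that the play be in $\target$ at least once, always, infinitely often, and from some point on, respectively. A parity objective assigns priorities in $\nat$ to the states, and requires that the least priority seen infinitely often be even.

\paragraph{Decision problem.}
A strategy $\sigma_1$ is \emph{winning} for an objective $\alpha$ if for every $\sigma_2$ some outcome of $\sigma_1,\sigma_2$ is in $\alpha$. The three-player decision problem asks whether a winning strategy exists.

\paragraph{Visible actions.}
In the problem \emph{with visible actions}, the strategies of player~1 are the functions $\sigma_1:(A_2\times\Obs_1)^*\to A_1$, and $a_n=\sigma_1((b_1,u_1)\dots(b_{n-1},u_{n-1}))$. Nothing else changes. This is a special case of the general problem, since the last action of player~2 can be stored in the state and shown to player~1. Player~1 is \emph{perfectly informed} if he observes the states and the actions are visible.

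\subsection{Related models}

\paragraph{Bad sequences.}
The class $\Ack$ consists of the problems solvable in time $F_\omega(p(n))$, where $F_\omega$ is the Ackermann function and $p$ is primitive recursive. Hardness refers to primitive recursive reductions~\cite{Sch16}. A sequence $c_0,c_1,\dots$ in $\nat^d$ is \emph{bad} if there are no $i<j$ with $c_i\le c_j$ componentwise. Let $|c|$ be the sum of the entries of $c$. We use the length function theorem for Dickson's lemma in the following form.

\begin{proposition}[\cite{FFSS11,Sch16}]\label{prop:length}
There is a function $L$, computable in time $F_\omega(p(m))$ for a primitive recursive $p$, such that every bad sequence in $\nat^d$ with $d\le m$ and $|c_i|\le m^i$ for all $i$ has fewer than $L(m)$ elements. Every problem solvable in time elementary in $L(r(n))$, with $r$ primitive recursive, is in $\Ack$.
\end{proposition}

\paragraph{Counter machines.}
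A \emph{reset machine} has a finite set of locations, an initial location $p_0$, counters $1,\dots,k$ over $\nat$ that start at zero, and a finite set $\Theta$ of transitions between locations. Each transition increments one counter, decrements it, or resets it to zero. A decrement is enabled only if the counter is positive. A \emph{Minsky machine} has zero tests instead of resets. For Minsky machines, reachability of a location and existence of an infinite run are undecidable.

\begin{proposition}[\cite{Sch10}]\label{prop:reset}
For reset machines, reachability of a location and existence of an infinite run are $\Ack$-hard.
\end{proposition}

\paragraph{Stochastic games.}
A two-player stochastic game has no player~3. The successor of $q$ under actions $a,b$ is drawn from a distribution, whose support we denote by $\Delta(q,a,b)$. Observations and (pure) strategies are as above. A strategy $\sigma_1$ is \emph{positive winning}, resp.\ \emph{almost-sure winning}, if against every $\sigma_2$ the objective has positive probability, resp.\ probability~1. The target is reached with positive probability if and only if some outcome reaches it. Hence positive reachability is the three-player reachability problem for $\Delta$~\cite[Lemma~1]{CD14b}.

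\section{Three-Player Games with Arbitrary Observations}\label{sec:general}

The upper bounds follow from compactness of the strategy spaces.

\begin{theorem}[Upper bounds]\label{thm:general-upper}
The three-player decision problem is in $\Sigma^0_1$ for reachability, in $\Pi^0_1$ for safety, in $\Sigma^1_2$ for coB\"uchi, and in $\Sigma^1_3$ for parity objectives.
\end{theorem}

\begin{proof}
For fixed $\sigma_1$, the strategies $\sigma_2$ for which some outcome reaches $\target$ within $n$ rounds form an open set that increases with $n$. By compactness, $\sigma_1$ is winning for $\Reach(\target)$ if and only if it wins within $n$ rounds for some $n$. For given $n$, the existence of such a strategy is decidable.

By K\"onig's lemma, $\sigma_1$ is winning for $\Safe(\target)$ if and only if, for all $n$ and all $\sigma_2$, some outcome stays in $\target$ for $n$ rounds. For each $n$ this defines a closed set of strategies $\sigma_1$, whose emptiness is decidable. These sets decrease, so their intersection is nonempty if and only if each of them is.

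By K\"onig's lemma again, some outcome of $\sigma_1,\sigma_2$ is in $\coBuchi(\target)$ if and only if some outcome prefix has arbitrarily long extensions within $\target$. This condition is arithmetical in $\sigma_1,\sigma_2$, which gives $\Sigma^1_2$. For parity, the definition of the problem is a $\Sigma^1_3$ formula.\qed
\end{proof}

For the lower bounds, player~3 initially sends the play into one of several branches. The blind player~2 must play the same word in all of them. This word contains questions to player~1 together with predictions of his answers, and player~3 can choose a branch in which a prediction is wrong. Player~1 therefore behaves like several players who cannot communicate. Such teams are the source of undecidability in multiplayer games~\cite{PR79,PR90}. One strategy is similarly compared with itself on two inputs in synthesis from hyperproperties~\cite{FHLST18}.

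\begin{theorem}[Lower bounds]\label{thm:general-lower}
The three-player decision problem is $\Sigma^0_1$-hard for reachability, $\Pi^0_1$-hard for safety, $\Sigma^1_2$-hard for coB\"uchi, and $\Sigma^1_3$-hard for B\"uchi objectives. This holds even if player~1 observes the states and player~2 is blind.
\end{theorem}

\begin{proof}
Let $\Lambda=\{0,1\}^3$, and let $K\subseteq\Lambda^+$ be decided by a given deterministic linear-bounded automaton. Its configurations on inputs of length $n$ are words of length $n$ over a finite alphabet $\Gamma$. Finite automata that read two words synchronously recognize the step relation $v\to v'$ and the relation ``$v'$ is the initial configuration on $w$''. The rejecting configurations form a regular set. Call $v\in\Gamma^+$ \emph{good} if no rejecting configuration is reachable from it. Then $w\in K$ if and only if the initial configuration on $w$ is good. We write $\cut n$ for the prefix of length $n$.

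\smallskip\noindent\emph{The game.}
Player~1 has the actions $a\in\{0,1\}$. Player~2 has the actions $\free(y)$, $\audit(x,y,z,\gamma,\gamma')$ and $\stp(m,l,r)$, where $\gamma,\gamma'\in\Gamma$ and the other arguments are bits. There are two absorbing states $\top$ and $\bot$. From $q_0$, regardless of the actions, player~3 chooses one of five \emph{branches}. Rounds are counted after this move. Four branches start in the states $X$, $M_\varepsilon$, $L_\varepsilon$, $R_\varepsilon$, and have the following transitions.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\free(y)$ & $\audit(x,y,z,\gamma,\gamma')$ & $\stp(m,l,r)$\\
\hline
$X$ & stay & $X$ if $a=x$, else $\top$ & $\bot$\\
$M_*$ & $M_{y,z,a}$, player~3 chooses $z$ & $M_{y,z,a}$ & $\bot$ if $a=m$, else $\top$\\
$L_*$ & stay & $L_\gamma$ & $\bot$ if $a=l$, else $\top$\\
$R_*$ & stay & $R_{\gamma'}$ & $\bot$ if $a=r$, else $\top$\\
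\hline
\end{tabular}
\end{center}
As an exception, the successors of $M_\varepsilon$ have third index $0$ instead of $a$. The states $M_{y,z,1}$ are the \emph{claim states}.

An \emph{accusation} consists of $n\ge1$ audit actions, which spell $w=(x,y,z)\in\Lambda^n$ and $v,v'\in\Gamma^n$, followed by $\stp(m,l,r)$, such that one of the following holds:
\begin{itemize}
\item[(a)] $v'$ is the initial configuration on $w$, $m=1$ and $r=0$;
\item[(b)] $v=v'$, $r=1$ and $l=0$;
\item[(c)] $v\to v'$, $l=1$ and $r=0$;
\item[(d)] $v'$ is rejecting and $r=1$.
\end{itemize}
The accusations form a regular language. The fifth branch, the \emph{referee}, is a deterministic automaton that reads the actions of player~2. It moves to $\bot$ when they form an accusation. It moves to $\top$ on any other stop action, and as soon as both a free and an audit action have occurred. Its \emph{audit states} are those reached by nonempty sequences of audit actions. They are distinct from its initial state and from the state reached by free actions.

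\smallskip\noindent\emph{Strategies of player~1.}
A strategy $\sigma_1$ determines the sequence $\xi\in\{0,1\}^\omega$ of its actions in branch $X$. It also determines the bits $f_M(y,z)$, $f_L(v)$ and $f_R(v')$ that it plays in the branches $M$, $L$ and $R$ after seeing the finite words $(y,z)$, $v$ and $v'$. Here it matters that the states of branch $M$ show neither the other arguments of the audit actions nor whether the actions were free or audit actions. Conversely, all $\xi,f_M,f_L,f_R$ are realized by some strategy.

An accusation is \emph{truthful} if $x=\xi\cut n$, $m=f_M(y,z)$, $l=f_L(v)$ and $r=f_R(v')$. We use three facts.
\begin{enumerate}
\item[(1)] Suppose that player~2 plays a stop action. If his word up to the first one is a truthful accusation, then all branches enter $\bot$ in that round. Otherwise some branch has reached $\top$ by the end of that round.
\item[(2)] If $f_M(y,z)=1$ for words of length $n\ge1$ and $w=(\xi\cut n,y,z)\notin K$, then there is a truthful accusation that spells $w$.
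\item[(3)] For every $\xi$, there is no truthful accusation against the \emph{honest} strategy, in which $f_M(y,z)=1$ if and only if $(\xi\cut|y|,y,z)\in K$, and both $f_L$ and $f_R$ are the indicator function of the good words.
\end{enumerate}
Facts (1) and (3) are immediate from the definitions. For (2), let $v_0\to\dots\to v_k$ be the rejecting computation on $w$. The sequence
\[
f_M(y,z),\ f_R(v_0),\ f_L(v_0),\ f_R(v_1),\ f_L(v_1),\ \dots,\ f_R(v_k)
\]
begins with $1$. If it ends with $1$, then (d) applies. Otherwise some $1$ is followed by $0$, and (a), (b) or (c) applies. The remaining components of the accusation are filled in truthfully.

\smallskip\noindent\emph{B\"uchi and coB\"uchi.}
Let $\target$ consist of $\top$, the claim states, and the audit states of the referee. We show that player~1 wins $\Buchi(\target)$ if and only if
\[
\exists x\,\forall y\,\exists z\in\{0,1\}^\omega:\ (x,y,z)\cut n\in K\text{ for infinitely many }n, \tag{$*$}
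\]
and that he wins $\coBuchi(\target)$ if and only if $(*)$ holds with ``all but finitely many''.

Given a witness $x$, let player~1 be honest with $\xi=x$. If player~2 stops, or mixes free and audit actions, then some branch reaches $\top$, by (1), (3) and the definition of the referee. If he audits forever, the referee stays in $\target$. If he plays free actions that spell $y$, then player~3 chooses branch $M$ and a witness $z$.

Conversely, a winning strategy admits no truthful accusation by (1). By (2), $f_M(y,z)=1$ then implies $(\xi\cut n,y,z)\in K$, for all words $y,z$ of length $n\ge1$. Against free actions that spell $y\in\{0,1\}^\omega$, only branch $M$ can visit $\target$. A winning outcome therefore provides a witness $z$ for $\xi$ and $y$.

Every $\Sigma^1_3$ set of integers has the form $\{e\mid\exists x\forall y\exists z\,P(e,x,y,z)\}$, with quantifiers over $\{0,1\}^\omega$ and $P$ in $\Pi^0_2$~\cite{Rog67}. From $e$ we can compute a Turing machine that reads $(x,y,z)$ on a tape and emits infinitely many signals if and only if $P(e,x,y,z)$ holds. Let $w\in K$ if this machine, reading $w$, emits a signal at step $|w|$. This is decidable in linear space, and $(*)$ expresses membership of $e$. Every $\Sigma^1_2$ set has the form $\{e\mid\exists x\forall y\,\neg P(e,x,y)\}$ with $P$ in $\Pi^0_2$. For coB\"uchi we use the complement of the corresponding language $K$, which ignores $z$.

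\smallskip\noindent\emph{Reachability.}
Remove the free actions, so that player~3 only chooses the branch. Given a Turing machine $H$, let $w\in K$ if $H$ halts on the empty input within $|w|$ steps. Let $\target$ consist of $\top$ and the claim states.

Suppose that $H$ halts within $n_0\ge1$ steps and player~1 is honest. If player~2 stops within $n_0+1$ rounds, then some branch reaches $\top$ by then. Otherwise branch $M$ enters a claim state in round $n_0+1$.

Suppose that $H$ does not halt, so $K=\emptyset$, and fix $\sigma_1$. If $f_M$ is $0$ on all nonempty words, player~2 audits forever with $x=\xi$. Otherwise he takes a shortest nonempty $(y,z)$ with $f_M(y,z)=1$, and plays the accusation given by (2). By minimality, no claim state is visited before the stop action. In both cases no outcome visits $\target$.

\smallskip\noindent\emph{Safety.}
Remove the free actions, and let $w\in K$ if $H$ does not halt within $|w|$ steps. Add the case ``(e) $m=0$'' to the definition of accusations, and let $\target=Q\setminus\{\bot\}$. Facts (1) and (2) are unaffected.

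If $H$ does not halt, the honest strategy has $f_M=1$ on all nonempty words, so (3) still holds. Then either player~2 never stops and $\bot$ is avoided, or some branch reaches $\top$. If $H$ halts, fix $\sigma_1$ and a word $(\xi\cut n,y,z)\notin K$. There is a truthful accusation, by (e) if $f_M(y,z)=0$ and by (2) otherwise. It leads all branches to $\bot$.\qed
\end{proof}

\begin{remark}\label{rem:perfect}
Theorem~3 of~\cite{CD14b} states that reachability and safety are decidable when player~1 has perfect information, which is defined there as observing the states. Its proof relies on~\cite{CD14a}, where a player with perfect observation also sees the actions. Theorem~\ref{thm:general-lower} shows that this convention is indispensable. With it, the decidability statement is a special case of Theorem~\ref{thm:ack} below.
\end{remark}

\section{Three-Player Games with Visible Actions}\label{sec:visible}

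In this section the actions of player~2 are visible to player~1, and $\Obs_1,\Obs_2$ are arbitrary.

\subsection{Reachability and safety}

We reduce the problem to a perfect-information game on multisets. The reduction combines two ideas of Chatterjee and Doyen: counting the histories of player~1~\cite{CD14a}, and letting the existential player choose the observations of player~2~\cite{CD14b}.

Let $U=Q$ for the objective $\Reach(\target)$, and $U=\target$ for $\Safe(\target)$. We may assume $q_0\in U$. A \emph{configuration} is a finite multiset of \emph{tokens}, each of which has a nonempty subset of $Q$ as its \emph{type}. It is thus a vector in $\nat^d$ with $d<2^{|Q|}$. The \emph{token game} between Eve and Adam starts with one token of type $\{q_0\}$. In each round:
\begin{itemize}
\item Eve assigns an action in $A_1$ to each token, then Adam chooses $b\in A_2$, and then Eve chooses $o\in\Obs_2$;
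\item each token, of type $s$ and with action $a$, is replaced by one child of type $\Delta(s,a,b)\cap U\cap o\cap u$ for each $u\in\Obs_1$ for which this set is nonempty.
\end{itemize}
For reachability, Eve wins if the type of some token eventually meets $\target$. For safety, she wins if the configuration never becomes empty.

\begin{lemma}\label{lem:token}
Player~1 has a winning strategy if and only if Eve wins the token game.
\end{lemma}

\begin{proof}
Name the child of token $y$ for the observation $u$ by $yu$, so that the tokens after $n$ rounds are words in $\Obs_1^n$. Suppose that the moves so far are $(b_1,o_1)\dots(b_n,o_n)$, and that Eve \emph{follows} $\sigma_1$, that is, she assigns to each token $u_1\dots u_j$ the action $\sigma_1((b_1,u_1)\dots(b_j,u_j))$. By induction, the type of $u_1\dots u_n$ is the set of last states of the sequences $q_0\dots q_n$ in $U$ with
\[
q_j\in\Delta(q_{j-1},a_j,b_j)\cap o_j\cap u_j\qquad(1\le j\le n), \tag{$\dagger$}
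\]
where the $a_j$ are given by $\sigma_1$. The token exists if and only if this set is nonempty.

Suppose that Eve has a winning strategy. Under this strategy, a word $b_1\dots b_n$ determines her choices $o_1\dots o_n$ and her next assignment. Define $\sigma_1((b_1,u_1)\dots(b_n,u_n))$ as the action that she assigns to the token $u_1\dots u_n$, and arbitrarily if there is no such token. This is where visibility is used. Given $\sigma_2$, let Adam play $b_{n+1}=\sigma_2(o_1\dots o_n)$. Then every sequence that satisfies $(\dagger)$ is an outcome prefix of $\sigma_1,\sigma_2$. For reachability, one of them ends in $\target$. For safety, there are such prefixes in $\target$ of every length, and K\"onig's lemma gives a safe outcome.

Otherwise Adam has a winning strategy, because the game is open or closed. Given $\sigma_1$, let $\sigma_2(o_1\dots o_n)$ be his next move when Eve follows $\sigma_1$ and has chosen $o_1,\dots,o_n$. An outcome of $\sigma_1,\sigma_2$ defines, through its observations $o_1o_2\dots$, a play of the token game that Adam wins. Its prefixes satisfy $(\dagger)$. If the outcome satisfied the objective, then Eve would win this play. Hence $\sigma_1$ is not winning.\qed
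\end{proof}

Tokens evolve independently, so additional tokens never harm Eve. We can therefore use the standard arguments for well-structured systems~\cite{FS01}.

\begin{theorem}[Upper bound]\label{thm:ack}
With visible actions, the three-player decision problem for reachability and safety objectives is in $\Ack$.
\end{theorem}

\begin{proof}
Let $m=\max(2^{|Q|},|A_2|)$. We show that the winner of the token game is determined by its first $L(m)$ rounds. The truncated game can be solved in time elementary in $L(m)$ and the size of $G$, so the theorem follows from Proposition~\ref{prop:length}.

For reachability, let $W_k$ be the set of configurations from which Eve can force a win within $k$ rounds. These sets are upward closed and increase with $k$. Their union is her winning region, since the game is finitely branching.

The minimal elements of $W_k$ have at most $|A_2|^k$ tokens. This is clear for $k=0$. From $c\in W_{k+1}\setminus W_0$, Eve has an assignment such that for each $b$, some $o$ leads to a configuration that contains a minimal element $e_b$ of $W_k$. Keep only the parents of the tokens of the configurations $e_b$. This leaves at most $|A_2|^{k+1}$ tokens, which still form a configuration in $W_{k+1}$.

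As long as $W_k\ne W_{k-1}$ (with $W_{-1}=\emptyset$), choose a minimal element $c_k$ of $W_k$ that is not in $W_{k-1}$. The sequence $c_0,c_1,\dots$ is bad and $|c_k|\le m^k$. Hence $W_k=W_{k-1}$ for some $k<L(m)$, and the sets are constant from then on.

For safety, let $r(c)\in\nat\cup\{\infty\}$ be the least number of rounds within which Adam can force the empty configuration from $c$. He wins from $c$ if and only if $r(c)$ is finite, and $c\le c'$ implies $r(c)\le r(c')$. If $r(c_0)=k$ is finite for the initial configuration $c_0$, then optimal moves of both players give a play $c_0,\dots,c_k$ with $r(c_i)=k-i$. This sequence is bad and $|c_i|\le|\Obs_1|^i\le m^i$. Hence $k<L(m)$.\qed
\end{proof}

\subsection{Finite memory for parity objectives}

Counting is not enough for parity objectives. The objective must hold along a single line of descent, so tokens of the same type are no longer interchangeable. We fold a winning strategy into a finite tree, as is done for multi-dimensional energy games~\cite{CRR14}. The difficulty is to fold it so that some line of descent remains winning.

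Fix an $\omega$-regular objective $\alpha$ and a winning strategy $\sigma_1$. By determinization~\cite{Tho97}, there is a deterministic parity automaton $\D$ that accepts a sequence $(a_n,b_n,o_n,u_n)_{n\ge1}$ if and only if some play in $\alpha$ satisfies $(\dagger)$ for all $j$.

Let $\tau=(b_1,o_1)(b_2,o_2)\dots$ be finite or infinite. A \emph{node} of \emph{level} $n\le|\tau|$ is a word $u_1\dots u_n\in\Obs_1^n$. Its \emph{label} is the state of $\D$ after reading $(a_j,b_j,o_j,u_j)_{j\le n}$, where the $a_j$ are given by $\sigma_1$. Its priority is that of its label. For a node $y$ of level at least $s$, consider the prefixes of $y$ of length at least $s$, including $y$. Let $\mu_s(y)$ be their least priority, and let $\nu_s(y)$ be the number of them with that priority. If $x$ has level $s$, then $y$ is \emph{$x$-clean} if $x$ is a prefix of $y$ and $\mu_s(y)$ is the priority of $x$.

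A \emph{fold} of a finite word $\tau$ is a tuple $(s,t,x,g)$, where $s\le t<|\tau|$, $x$ is a node of level $s$ with even priority, and $g:\Obs_1^t\to\Obs_1^{|\tau|}$ is an injection such that:
\begin{itemize}
\item[(i)] for all $y$, the nodes $y$ and $g(y)$ have the same label, the same prefix of length $s$ and the same value of $\mu_s$, and $\nu_s(g(y))\ge\nu_s(y)$;
\item[(ii)] some $y\in\Obs_1^t$ is $x$-clean, and $\nu_s(g(y))>\nu_s(y)$ for every such $y$.
\end{itemize}
Condition (i) remains true if $s$ is replaced by any $s'\le s$. Indeed, $y$ and $g(y)$ have the same prefixes of lengths $s',\dots,s-1$, which contribute equally to $\mu_{s'}$ and $\nu_{s'}$.

\begin{lemma}\label{lem:fold}
Let $\tau$ be infinite. If the labels along some $\pi\in\Obs_1^\omega$ satisfy the parity condition, then some finite prefix of $\tau$ has a fold.
\end{lemma}

\begin{proof}
Let $p$ be the least priority that occurs infinitely often along $\pi$. Let $x_0,x_1,\dots$ be the successive prefixes of $\pi$ with priority $p$ after the last occurrence of a smaller priority. Every $x_{i+1}$-clean node is $x_i$-clean. Let $C_i(t)$ be the vector that counts, for each label, the $x_i$-clean nodes of level $t$.

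By a diagonal argument, there is an infinite set $I$ of levels along which every $C_i(t)$ converges to a vector $\lambda_i$ over $\nat\cup\{\infty\}$. Since $\lambda_0\ge\lambda_1\ge\cdots$, there is $j$ with $\lambda_k=\lambda_j$ for all $k\ge j$. Let $x=x_j$, let $s$ be its level, and remove the levels below $s$ from $I$.

First consider the nodes that are not $x$-clean. The label, the prefix of length $s$ and $\mu_s$ range over a finite set, and $\nu_s$ ranges over $\nat$. By Higman's lemma~\cite{Hig52}, finite multisets over a well-quasi-order are well-quasi-ordered by injective domination. So we can shrink $I$ to an infinite set such that, for all $t<t'$ in $I$, the non-clean nodes of level $t$ inject into the non-clean nodes of level $t'$ in accordance with (i).

Now take $t\in I$ large enough that $C_j(t)\le\lambda_j$, and let $k=j+t+1$. Since $\lambda_k=\lambda_j$, there is $t'>t$ in $I$ with $C_k(t')\ge C_j(t)$. Hence the $x$-clean nodes of level $t$ inject, preserving labels, into the $x_k$-clean nodes of level $t'$. The former have $\nu_s\le t+1$. The latter are $x$-clean and have $\nu_s\ge k-j+1=t+2$. The two injections have disjoint images, and $\pi\cut t$ is $x$-clean. Their union gives a fold of $\tau\cut t'$.\qed
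\end{proof}

\begin{theorem}[Finite memory]\label{thm:memory}
With visible actions, if player~1 has a winning strategy for an $\omega$-regular objective, then he has one with finite memory. Hence the three-player decision problem with visible actions is in $\Sigma^0_1$ for parity objectives.
\end{theorem}

\begin{proof}
\emph{A finite tree.}
Consider the game in which Adam chooses $b_n$, then Eve chooses $o_n$, and Eve wins as soon as the word $\tau$ built so far has a fold. A strategy of Adam is a strategy $\sigma_2$ of player~2. Some outcome of $\sigma_1,\sigma_2$ is in $\alpha$. If Eve plays its observations $o_1o_2\dots$, then Lemma~\ref{lem:fold} applies to its observations $\pi=u_1u_2\dots$, and she wins. So Adam has no winning strategy.

The game is open and finitely branching, hence Eve has a winning strategy that forms a finite tree of words $\tau$, which we call \emph{vertices}. Each inner vertex $\tau$ has exactly one child of the form $\tau(b,o)$ for each $b$. Each leaf has a fold, and we fix one.

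\smallskip\noindent\emph{The strategy.}
The memory of the new strategy $\sigma_1'$ is either \emph{idle} or a pair $(\tau,y)$, where $\tau$ is an inner vertex and $y\in\Obs_1^{|\tau|}$. It starts with $(\varepsilon,\varepsilon)$. In $(\tau,y)$, the strategy plays the action of $\sigma_1$ for the history formed by the actions in $\tau$ and the observations in $y$. On seeing $(b,u)$, it moves to $(\tau',yu)$, where $\tau'$ is the child of $\tau$ for $b$. If $\tau'$ is a leaf with fold $(s,t,x,g)$, the memory immediately \emph{jumps} to $(\tau'\cut t,g^{-1}(yu))$. If $yu$ is not in the image of $g$, the memory becomes idle forever, and the strategy plays a fixed action.

\smallskip\noindent\emph{Correctness.}
Fix $\sigma_2$. Define an infinite walk in the tree as follows. In round $n$, let $b_n=\sigma_2(o_1\dots o_{n-1})$, move to the child for $b_n$, which determines $o_n$, and jump back if it is a leaf.

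Call $u_1\dots u_n$ \emph{active} if the memory is not idle after $(b_1,u_1)\dots(b_n,u_n)$. The memory then consists of the current vertex of the walk and a node, which we call the node of this word. Two properties follow by induction on $n$.
\begin{itemize}
\item The label of the node of an active word is the state of $\D$ after reading $(a_j,b_j,o_j,u_j)_{j\le n}$, where the $a_j$ are given by $\sigma_1'$. This holds because jumps preserve labels.
\item If the walk is at $\tau$ after round $n$, every $y\in\Obs_1^{|\tau|}$ is the node of some active word of length $n$. This holds because each $g$ is total and injective.
\end{itemize}

Among the leaves that are visited infinitely often, choose a leaf $\ell$ whose fold $(s,t,x,g)$ has the least $s$. Let $p$ be the priority of $x$. Let $n_0$ be a round in which $\ell$ is visited, and after which only such leaves are visited. From then on the walk stays in the subtree rooted at $\ell\cut s$, so the label of $x$ does not change. By the choice of $s$, all later jumps satisfy (i) for this $s$. They preserve the prefix of length $s$ and $\mu_s$, and they do not increase $\nu_s$.

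Call an active word of length at least $n_0$ \emph{clean} if its node is $x$-clean. Every prefix of length at least $n_0$ of a clean word is clean, because jumps do not affect cleanness, and $y$ is $x$-clean whenever $yu$ is and $y$ has level at least $s$. By (ii), a clean word exists after each visit to $\ell$. By K\"onig's lemma, there is an infinite word $u_1u_2\dots$ whose prefixes of length at least $n_0$ are all clean.

Along this word, $\D$ sees no priority below $p$ after round $n_0$. The value $\nu_s$ of the current node increases only when $\D$ sees priority $p$, and it decreases strictly at each jump from $\ell$. It is nonnegative, so $p$ is seen infinitely often. Since $p$ is even, $\D$ accepts. Hence some play in $\alpha$ satisfies $(\dagger)$ for all $j$, and this play is an outcome of $\sigma_1',\sigma_2$.

\smallskip\noindent\emph{Complexity.}
It is decidable whether a given transducer is winning. Its product with the game is a three-player game in which player~1 has no choice, and~\cite[Theorem~1]{CD14b} applies. Enumerating the transducers gives membership in $\Sigma^0_1$.\qed
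\end{proof}

\subsection{Lower bounds}

We represent a counter with value $v$ by $2^v$ histories. Doubling and halving the number of histories is the mechanism of the non-elementary memory bound of~\cite{CD14a}. We combine it with resets, and with tests by which player~2 detects that no history is left.

\begin{theorem}[Lower bounds]\label{thm:visible-lower}
If player~1 is perfectly informed and player~2 is blind, the three-player decision problem is $\Ack$-hard for reachability and safety, and $\Sigma^0_1$-hard for B\"uchi and coB\"uchi objectives.
\end{theorem}

\begin{proof}
Take a reset machine with $k$ counters and a set $F$ of locations. For reachability we assume, by adding a final step, that no decrement enters $F$.

\smallskip\noindent\emph{The game.}
Besides $q_0$ and the absorbing states $\top$ and $\bot$, the states form $k+1$ \emph{groups}. Group~$0$ is the set of locations, and group $i\ge1$ is $\{C_i^0,C_i^1\}$. From $q_0$, regardless of the actions, player~3 chooses among $p_0,C_1^0,\dots,C_k^0$. Rounds are counted after this move. Player~1 plays pairs $(\theta,e)\in\Theta\times\{0,1\}$. Player~2 plays pairs $(\theta',\beta)\in\Theta\times\{0,1\}$, or $\test_i$ for $0\le i\le k$.
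\begin{itemize}
\item On $\test_i$, the states of group $i$ move to $\top$ and those of the other groups move to $\bot$.
\item On $(\theta',\beta)$, a location $p$ moves to $\bot$ if $\theta$ does not start in $p$. Otherwise it moves to $\top$ if $\theta'\ne\theta$, and to the destination of $\theta$ if $\theta'=\theta$. In the last case, if $\theta$ resets counter $i$, player~3 may choose $C_i^0$ instead.
\item On $(\theta',\beta)$, a state of group $i\ge1$ behaves as follows. If $\theta'$ increments counter $i$, player~3 chooses $C_i^0$ or $C_i^1$. If $\theta'$ decrements it, the state is unchanged if $e=\beta$ and becomes $\bot$ otherwise. If $\theta'$ resets it, the state becomes $\bot$. In all other cases the state is unchanged.
\end{itemize}
We claim that player~1 wins
\begin{itemize}
\item $\Reach(F\cup\{\top\})$ if and only if some run reaches $F$;
\item $\Safe(Q\setminus\{\bot\})$ if and only if there is an infinite run;
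\item $\Buchi(F\cup\{\top\})$, resp.\ $\coBuchi(F\cup\{\top\})$, if and only if some infinite run is in $F$ infinitely often, resp.\ from some point on.
\end{itemize}
Given $\sigma_1$ and a finite word of player~2, let $N_i$ be the number of outcome prefixes that end in group $i$. Note that $N_0\le1$. We write $v_i$ for the value of counter $i$.

\smallskip\noindent\emph{From runs to strategies.}
Given a suitable run $\theta_1\theta_2\dots$, player~1 plays $\theta_n$ in round $n$. In group $i\ge1$ he keeps a stack of bits, which is empty when the play enters the group. When counter $i$ is incremented, he pushes the superscript chosen by player~3. When it is decremented, he pops a bit and plays it as $e$.

Suppose that player~2 has so far played the transitions of the run, with any bits $\beta$. By induction, one outcome prefix follows the locations of the run, and for each stack content in $\{0,1\}^{v_i}$ exactly one prefix ends in group $i$ with that stack. In particular all $N_i$ are positive. So the first deviation of player~2, by a test or by a wrong transition, leads some outcome to $\top$. If he never deviates, an outcome follows the run. In both cases the objective is satisfied.

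\smallskip\noindent\emph{From strategies to runs.}
Given $\sigma_1$, player~2 builds his word as follows. If some $N_i$ is $0$, he plays $\test_i$, and all outcomes end in $\bot$. Otherwise he copies the transition $\theta$ that $\sigma_1$ plays after the unique prefix that ends in group~$0$. If $\theta$ decrements counter $i$, he chooses a bit $\beta$ that $\sigma_1$ plays after at most half of the prefixes that end in group $i$. No outcome ever reaches $\top$.

As long as all $N_i$ are positive, the copied transitions form a run and $N_i\le2^{v_i}$ for $i\ge1$. Indeed, an increment doubles $N_i$, a reset sets it to $1$, and a decrement leaves at most $\lfloor N_i/2\rfloor$. A transition from a wrong location makes $N_0=0$, and a decrement with $v_i=0$ makes $N_i=0$.

Since no decrement enters $F$ in the reachability case, an outcome that reaches $F$ yields a run that reaches $F$. For the other objectives, a winning outcome exists only if no test is ever played. The copied transitions then form an infinite run, and the only outcome that is in group~$0$ infinitely often follows this run. This proves the claim, and Proposition~\ref{prop:reset} gives $\Ack$-hardness.

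\smallskip\noindent\emph{B\"uchi and coB\"uchi.}
We use the budget technique of Mayr~\cite{May03}. Given a deterministic Minsky machine with counters $1$ and $2$, build a reset machine with an additional clock (counter~$3$) and budget (counter~$4$). In $p_0$ it increments the budget any number of times. It then leaves $p_0$ for good and starts a simulation.

In the simulation, each increment of counters $1,2,3$ is paid for by a decrement of the budget, each decrement is refunded, and each zero test is replaced by a reset. The clock is incremented before each simulated instruction. In the halting location, the machine may move units from counters $1,2,3$ back to the budget. It then resets these three counters and restarts the simulation. Let $F$ contain all locations except $p_0$.

If the Minsky machine halts, a large enough budget gives an infinite run that leaves $p_0$. Conversely, consider such a run. After it leaves $p_0$, the sum of the counters, measured between instructions, never increases. Because of the clock, the run restarts infinitely often. The sum is eventually constant, so some complete simulation resets only counters that are zero. This simulation is a halting computation.\qed
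\end{proof}

\begin{remark}\label{rem:tower}
No primitive recursive function of the size of the game bounds the memory that a perfectly informed player~1 needs for reachability. Otherwise, testing all transducers of that size would solve an $\Ack$-hard problem in primitive recursive time. In particular, the non-elementary upper bound stated in~\cite{CD14a}, and used in~\cite{CD14b}, cannot hold in the sense of a tower of exponentials of primitive recursive height. Our proofs do not use that bound.
\end{remark}

\section{Four-Player Games}\label{sec:four}

In a four-player game the transitions also depend on the action of a player~4. Players~3 and~4 observe the states, and the question is whether $\exists\sigma_1\cdot\forall\sigma_2\cdot\exists\sigma_3\cdot\forall\sigma_4$ the play satisfies the objective. The tests of Theorem~\ref{thm:visible-lower} can only verify that there are enough histories. With player~4 we can also verify that there are few, which gives zero tests.

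\begin{theorem}\label{thm:four}
The four-player decision problem is undecidable for reachability and safety, even if player~2 is blind and his actions are visible to player~1.
\end{theorem}

\begin{proof}
Take a Minsky machine and the game of Theorem~\ref{thm:visible-lower}, in which zero tests leave the groups $i\ge1$ unchanged. For each counter $i$, add a \emph{component} with states $D_i^{h,f}$, where $h\in\{0,1\}$ and $f\in\{\mathsf{hit},\mathsf{miss}\}$. Player~3 may enter $D_i^{0,\mathsf{hit}}$ from $q_0$. Player~1 observes everything except $f$. The pairs played by player~2 get a second bit $\beta'$, which the old states ignore. He also gets an action $\chk(\theta')$ for each zero test $\theta'$.
\begin{itemize}
\item On $(\theta',\beta,\beta')$, component $i$ behaves as follows. If $\theta'$ increments counter $i$, players~3 and~4 simultaneously choose a bit. The bit of player~4 becomes $h$, and $f$ is set to $\mathsf{miss}$ if the bits differ and is unchanged otherwise. If $\theta'$ decrements counter $i$ and $e\ne\beta'$, the play moves to $\top$. In all other cases the state is unchanged.
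\item On $\test_j$, the states of all components move to $\bot$.
\item On $\chk(\theta')$, where $\theta'$ tests counter $i$, a location moves to $\bot$ if player~1 plays $\theta'$, and to $\top$ otherwise. The states $D_i^{h,\mathsf{hit}}$ move to $\top$. All other states of the groups and components move to $\bot$.
\end{itemize}

Fix $\sigma_1$ and a finite word of player~2 without tests or checks. A \emph{trace} of component $i$ is a sequence of bits of player~4, one for each increment of counter $i$. The actions of player~1 in the component depend only on the trace. A trace is \emph{live} if it has not led to $\top$. Let $N_i'$ be the number of live traces.

Suppose that the next action is a check of counter $i$. If $N_i'=1$, player~3 forces $\top$ in component $i$ by playing the bits of the live trace. If $N_i'\ge2$, he cannot avoid $\bot$. Indeed, at the first difference between two live traces he plays the same bit, so one of them has $f=\mathsf{miss}$, and player~4 can follow it.

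Given a run that reaches $F$, or an infinite run in the safety case, player~1 plays as in Theorem~\ref{thm:visible-lower}. He also uses a stack in component $i$, where he pushes the bits $h$. While player~2 follows the run, there is exactly one live trace for each stack content, so $N_i'=2^{v_i}$. The only new deviation is $\chk(\theta')$. If $\theta'$ is not the next transition of the run, the location moves to $\top$. If it is, then $v_i=0$ and $N_i'=1$, and player~3 wins in component $i$.

If there is no such run, player~2 plays as in Theorem~\ref{thm:visible-lower}, with two additions. At a decrement of counter $i$, he chooses a bit $\beta'$ that $\sigma_1$ plays on at least half of the live traces. This maintains $N_i'\ge2^{v_i}$ along the run, and $N_i'\ge1$ in any case. When the transition to be copied is a zero test of a counter with $v_i>0$, he checks it instead, and then $N_i'\ge2$.

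As before, no outcome in the groups satisfies the objective. If the word contains a test or a check, which is always so in the safety case, player~4 can force $\bot$ in every component. Otherwise, by K\"onig's lemma, every component has a sequence of bits that stays live forever, and player~4 avoids $\top$ by following it. So player~1 wins if and only if the Minsky machine has the required run.\qed
\end{proof}

The proof hides the flag $f$ from player~1. We do not know whether four-player reachability is decidable when player~1 is perfectly informed.

\section{Applications}\label{sec:app}

We now turn to two-player stochastic games with reachability objectives and pure strategies.

\smallskip\noindent{\bf Two-sided partial observation.}
The following theorem answers the question left open in~\cite{CD14a,CLS18}.

\begin{theorem}\label{thm:stoch}
The existence of a positive winning strategy and the existence of an almost-sure winning strategy are undecidable for reachability objectives, even if player~1 observes the states. For positive winning, this holds even if player~2 is also blind.
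\end{theorem}

\begin{proof}
The statements on positive winning follow from Theorem~\ref{thm:general-lower}. For almost-sure winning, take the reachability game built there from a Turing machine $H$. Make the target states absorbing, and choose the branch uniformly at random. For each branch $j$, add a state $E_j$ that leads to $q_0$, and redirect to $E_j$ the transitions from branch $j$ to $\bot$. In addition, every step from a non-target state of branch $j$ goes to $E_j$ with probability $\frac12$, and is as before otherwise. Player~2 recognizes $q_0$ and each $E_j$. All other states form a single observation. An \emph{epoch} starts at each visit to $q_0$.

Suppose that $H$ halts within $n_0$ steps, and let player~1 play honestly in each epoch. Fix $\sigma_2$ and the history before an epoch. Until a state $E_j$ is entered, player~2 plays a fixed word. Against this word, some branch of the original game reaches the target within $n_0+1$ rounds. So the epoch reaches the target with probability at least $\frac15\cdot2^{-(n_0+1)}$. Almost surely, every epoch reaches the target or ends. Hence the target is reached with probability~1.

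Suppose that $H$ does not halt, and fix $\sigma_1$. At the start of each epoch, player~2 can reconstruct the whole history. Indeed, the states of a past epoch are determined by $\sigma_1$, the earlier history, his own actions, the length of the epoch, and its branch, which $E_j$ has revealed. So he knows which strategy player~1 will use in the new epoch, and he plays the word that defeats it in the original game. The target is never reached.\qed
\end{proof}

Chatterjee and Doyen~\cite{CD14a} reduce almost-sure reachability with pure strategies to almost-sure reachability with randomized strategies whose sampled actions are not shown to the player, the model of Gripon and Serre~\cite{GS09}. Hence that problem is undecidable as well.

\smallskip\noindent{\bf Visible actions.}
Visibility again restores decidability. For almost-sure winning we iterate positive winning inside a fixed point over sets of states, following the scheme of~\cite{BGG17,CLS18}.

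\begin{theorem}\label{thm:stoch-visible}
With visible actions and arbitrary observations, positive reachability is $\Ack$-complete and almost-sure reachability is in $\Ack$.
\end{theorem}

\begin{proof}
The first statement follows from Theorems~\ref{thm:ack} and~\ref{thm:visible-lower}. For the second, assume $q_0\notin\target$. For $B\subseteq Q\setminus\target$, let $\up(B,a,b,u)=(\Delta(B,a,b)\cap u)\setminus\target$. Let $\W$ be a family of subsets of $Q\setminus\target$ that contains $\emptyset$. A strategy of player~1 \emph{keeps $B$ in $\W$} if all sets obtained from $B$ by iterating $\up$ along its histories belong to $\W$. Let $\Phi(\W)$ consist of the sets $B\in\W$ such that, for every $q\in B$, some strategy keeps $B$ in $\W$ and is positive winning from $q$. The operator $\Phi$ is monotone. Let $\W^*$ be its greatest fixed point.

To compute $\Phi(\W)$, first solve the safety game on sets, which gives the actions that allow player~1 to keep a set in $\W$ forever. Discard the sets that have no allowed action. Then take the product of the game with the current set, keeping the original observations, and replace each forbidden action by an allowed one. Player~1 can compute the current set from his history, so the strategies in the product correspond to those that keep it in $\W$. Thus $\W^*$ is obtained from exponentially many positive-winning queries of exponential size, which is within $\Ack$. We show that player~1 wins almost surely if and only if $\{q_0\}\in\W^*$.

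Let $\W$ be the family of sets $B\subseteq Q\setminus\target$ for which a single strategy $\sigma$ is almost-sure winning from all states of $B$. The continuation of $\sigma$ after $(b,u)$ is such a strategy for $\up(B,\sigma(\varepsilon),b,u)$. Indeed, player~2 can play $b$ and then continue with any strategy, and each state of this set is reached with positive probability from some state of $B$. Hence $\W\subseteq\Phi(\W)$, and so $\W\subseteq\W^*$.

Conversely, suppose that $\{q_0\}\in\W^*$. For $q\in B\in\W^*$, let $\sigma_{B,q}$ be a strategy as in the definition of $\Phi(\W^*)$. By compactness there is $N$ such that each $\sigma_{B,q}$ reaches $\target$ from $q$ within $N$ rounds with positive probability, against every $\sigma_2$. This probability is at least $\eta^N$, where $\eta$ is the least positive transition probability. Fix a \emph{default} successor in each set $\Delta(q,a,b)$.

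Player~1 updates a set with $\up$, starting from $\{q_0\}$. This set contains the current state as long as $\target$ has not been visited. He plays in blocks. A block that starts with the set $\{q^1,\dots,q^k\}$ has $k$ phases of $N$ rounds. At the start of phase $j$, let $B'$ be the current set. Let $q$ be the state obtained from $q^j$ by following default successors under the actions played in the block so far. He can compute $q$ because the actions are visible. During the phase he plays $\sigma_{B',q}$ if $q\in B'$, and otherwise any strategy that keeps $B'$ in $\W^*$.

Suppose that the block starts in state $q^j$. With probability at least $\eta^{(j-1)N}$, the play follows default successors until phase $j$. It has then visited $\target$, or it is in $q\in B'$ and reaches $\target$ during the phase with probability at least $\eta^N$. So every block reaches $\target$ with probability at least $\eta^{|Q|N}$, whatever the past and whatever $\sigma_2$. Hence the strategy is almost-sure winning.\qed
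\end{proof}

We do not know whether the $\Ack$ upper bound for almost-sure winning is tight.

\end{document}
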